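\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\cC}{\mathcal C}

\title[WPC Implies APC Between Integrally Closed Domains]
{Weak Polynomial Completeness Implies\\ Almost Polynomial Completeness\\ Between Integrally Closed Domains}
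\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We prove that if $D\subseteq A$ are both integrally closed domains, then
\[
 \Int(D)\subseteq\Int(A)
 \quad\Longrightarrow\quad
 \Int(D^n)\subseteq\Int(A^n)\ \text{ for all }n.
\]
Neither hypothesis can be omitted. The implication also holds if just one of the two rings is a $v$-domain, for example a Pr\"ufer or completely integrally closed domain, and if $D$ is Noetherian and one of the two rings is seminormal. Finally, we determine all Noetherian domains and all $v$-domains $D$ for which the one-variable inclusion always makes $D$ polynomially dense in $A$.
\end{abstract}

\maketitle

\section{Introduction}

For a domain $D$ with quotient field $K$, write $\Int(D^n)$ for the ring of polynomials in $K[Z_1,\ldots,Z_n]$ that map $D^n$ into $D$. Elliott \cite{Elliott2007} studied three conditions on an extension of domains $D\subseteq A$. It is \emph{polynomially complete} (PC) if every $f\in\Frac(A)[Z]$ with $f(D)\subseteq A$ satisfies $f(A)\subseteq A$. It is \emph{almost polynomially complete} (APC) if $\Int(D^n)\subseteq\Int(A^n)$ for all $n\geq1$, and \emph{weakly polynomially complete} (WPC) if this inclusion holds for $n=1$. One always has
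\[
 \mathrm{PC}\Longrightarrow\mathrm{APC}\Longrightarrow\mathrm{WPC},
\]
and over an infinite Dedekind domain the three conditions agree \cite{Elliott2007}. This paper concerns the extent to which the arrows can be reversed. Table~\ref{tab:status} records the position for the second arrow.

\begin{table}[H]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{0.9\textwidth}{@{}Xl@{}}
\toprule
Hypothesis on $D\subseteq A$ & Does WPC imply APC?\\
\midrule
$D$ is a Krull domain & Yes \cite{Elliott2007}.\\
$D$ is integrally closed & No \cite{TranNguyen}.\\
$A$ is integrally closed & No, Proposition~\ref{prop:target}.\\
$D$ and $A$ are integrally closed & Yes, Theorem~\ref{thm:main}(1).\\
$D$ or $A$ is a $v$-domain & Yes, Theorem~\ref{thm:main}(2).\\
$D$ is Noetherian, and $D$ or $A$ is seminormal & Yes, Theorem~\ref{thm:main}(3).\\
\bottomrule
\end{tabularx}
\caption{Earlier results and the results proved here.}
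\label{tab:status}
\end{table}

Whether WPC implies APC is Problem~22 of \cite{CFFG}. Tran and Nguyen \cite{TranNguyen} recently gave a counterexample over
\[
 D=\F_2+t\,\F_2(s)[t]_{(t)}.
\]
This domain is integrally closed, because $\F_2$ is algebraically closed in $\F_2(s)$. They left open what happens over Noetherian domains.

Earlier positive results for arbitrary extensions of a given domain rest on the subring $\Int_\otimes(D^n)$ generated by the polynomials $f(Z_i)$ with $f\in\Int(D)$. If it equals $\Int(D^n)$ for all $n$, then WPC implies APC over $D$. Elliott established this equality for Krull domains, for almost Newtonian domains, and for those Pr\"ufer $v$-multiplication domains that satisfy $\Int(D_\m)=\Int(D)_\m$ at every maximal ideal; see \cite{Elliott2007,Elliott2011} and the summary in \cite{ElliottBirings}. The equality fails in general, by \cite{JiangEtAl} and by work of Peng, Tao, Wang and Yu discussed in \cite{TranNguyen}. We show in Proposition~\ref{prop:prufer} that it fails even for Pr\"ufer domains, so a different method is needed.

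Our method compares an integer-valued polynomial with the maximal ideals of the ring. Over an integrally closed local domain, either the maximal ideal is principal, or the polynomial acquires integral coefficients when its variables are scaled by any nonunit. We encode this alternative in polynomials of one variable, which carry it from $D$ to $A$.

Recall that $R$ is a \emph{$v$-domain} if $(II^{-1})^{-1}=R$ for every nonzero finitely generated fractional ideal $I$. This class contains all completely integrally closed domains and all Pr\"ufer $v$-multiplication domains, hence all Pr\"ufer, GCD and Krull domains \cite{FontanaZafrullah}. A domain $R$ is \emph{seminormal} if it contains every $z\in\Frac(R)$ such that $z^j\in R$ for all large $j$.

\begin{theorem}\label{thm:main}
A WPC extension of domains $D\subseteq A$ is APC in each of the following cases.
\begin{enumerate}
\item Both $D$ and $A$ are integrally closed.
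\item At least one of $D$ and $A$ is a $v$-domain.
\item $D$ is Noetherian, and at least one of $D$ and $A$ is seminormal.
\end{enumerate}
\end{theorem}

Parts (1) and (2) involve no chain condition and no assumption that $\Int$ commutes with localization. For the first arrow of the hierarchy we obtain a classification.

\begin{theorem}\label{thm:PC}
Let $D$ be an infinite domain that is Noetherian or a $v$-domain. The following are equivalent.
\begin{enumerate}
\item[(a)] Every WPC extension of $D$ is PC.
\item[(b)] Every APC extension of $D$ is PC.
\item[(c)] Every maximal ideal $\m$ with finite residue field has the following property. In the Noetherian case, the completion of $D_\m$ is a one-dimensional domain. In the $v$-domain case, $\m D_\m$ is principal and $\Int(D_\m)=\Int(D)_\m$.
\end{enumerate}
\end{theorem}

The closest earlier statement is \cite[Theorem~1.2]{Elliott2011}, which treats $t$-linked extensions under hypotheses like the last ones in (c). The sufficiency of those hypotheses is essentially due to Elliott.

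\section{Denominators and a unary comparison lemma}\label{sec:denominators}

Local rings need not be Noetherian. We begin with two standard arguments; compare \cite[Chapter~I]{CahenChabert}.

\begin{lemma}\label{lem:localize}
Let $R$ be a domain, let $M$ be an $R$-submodule of $\Frac(R)$, and let $f\in\Frac(R)[Z]$ have degree at most $d$ and satisfy $f(R)\subseteq M$. If $s\in R$, $z\in\Frac(R)$ and $sz\in R$, then $s^{d(d+1)/2}f(z)\in M$.
\end{lemma}

\begin{proof}
The case $d=0$ is clear. The polynomial $g(Z)=s^df(Z)-f(sZ)$ has degree less than $d$ and maps $R$ into $M$. Since $s^df(z)=g(z)+f(sz)$, induction applies.
\end{proof}

Taking $M=S^{-1}R$ and treating one variable at a time gives $\Int(R^n)\subseteq\Int((S^{-1}R)^n)$. Hence localizations of WPC extensions are WPC, and likewise for APC.

Until the end of Section~\ref{sec:noetherian}, fix $F\in\Int(D^n)$ of degree at most $d$ in each variable, where $d\geq2$. Let $\cC$ be its set of coefficients, and let $R\cC$ denote their span over a ring $R$. Put
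\[
 h(Z)=\prod_{0\leq i<j\leq d}(Z^j-Z^i)^n,\qquad \delta=\deg h.
\]
We call a local WPC extension $(R,P)$ of $D$ \emph{critical} if $\cC\nsubseteq R$. If $\cC\subseteq R$, then $F(R^n)\subseteq R$ trivially.

\begin{lemma}\label{lem:bounds}
If $(R,P)$ is critical, then $|R/P|\leq\delta$, and $y^\delta\cC\subseteq R$ for every $y\in P$.
\end{lemma}

\begin{proof}
For $x\in D$, evaluate $F$ on $\{1,x,\ldots,x^d\}^n$ and apply the adjugate of the Vandermonde matrix in each variable. This gives $h(x)\cC\subseteq D$. Thus $ch\in\Int(D)\subseteq\Int(R)$ for all $c\in\cC$. As some $c$ lies outside $R$, the monic polynomial $h$ vanishes on $R/P$. For $y\in P$, the element $h(y)$ is a unit times $y^k$ with $k\leq\delta$.
\end{proof}

The next lemma uses the classical fact that a finite local ring with principal maximal ideal has a single generator.

\begin{lemma}\label{lem:generator}
Let $(R,P)$ be critical. If $P$ is principal or $P\cC\subseteq R$, then $F(R^n)\subseteq R$.
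\end{lemma}

\begin{proof}
Put $I=P^\delta$ in the first case and $I=P$ in the second. Then $I\cC\subseteq R$, and $R/I$ is a finite local ring whose maximal ideal has a generator $\pi$, possibly zero. Let $\ell=|R/P|$, and lift a generator of $(R/P)^\times$ to $\zeta\in R/I$ with $\zeta^\ell=\zeta$. For large $j$ we have $(\zeta+\pi)^{\ell^j}=\zeta$. So the subring generated by $\zeta+\pi$ contains $\zeta$ and $\pi$, and is all of $R/I$.

Lift $\zeta+\pi$ to $t\in R$. Given $a\in R^n$, choose $\varphi\in\Z[Z]^n$ with $a\equiv\varphi(t)\pmod I$. Then $F\circ\varphi\in\Int(D)$, so $F(\varphi(t))\in R$. Moreover $F(a)-F(\varphi(t))\in I\cC\subseteq R$.
\end{proof}

We now define two auxiliary polynomials. By the Chinese remainder theorem there is $q\in\Z[Z]$ with $q(0)=0$ and $q\equiv Z^{p^{\delta!}}-Z\pmod p$ for all primes $p\leq\delta$. On every field with at most $\delta$ elements, $q$ vanishes and $q'=-1$. Therefore every critical $(R,P)$ satisfies
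\begin{equation}\label{eq:q}
 q(R)\subseteq P,\qquad q(t+y)-q(t)\in yR^\times\quad(t\in R,\ y\in P).
\end{equation}
Put $E=(\delta!)^2$. Define $N_{\delta E},\ldots,N_1$ in descending order by $N_j=\delta+\delta^2E\sum_{j<l\leq\delta E}N_l$, and set
\begin{equation}\label{eq:H}
 H(U,Z)=\prod_{j=1}^{\delta E}(1-U^jZ^E)^{N_j}=1-UH^*(U,Z),
 \qquad H^*\in\Z[U,Z].
\end{equation}

\begin{lemma}[Comparison lemma]\label{lem:comparison}
Let $(R,P)$ be critical with $P=\pi R$. If $z\in P$ and $u\in zR\cC$, then $H(u,z)$, $uH(u,z)$ and $H^*(u,z)$ belong to $R$.
\end{lemma}

\begin{proof}
This is clear if $u\in R$, so assume $u\notin R$. Since $\pi^\delta\cC\subseteq R$, both $z$ and $\pi^\delta u$ lie in $R\setminus\pi^\delta R$. Hence $z\in\pi^iR^\times$ and $u\in\pi^{-e}R^\times$ with $1\leq i,e\leq\delta$. The number $j=iE/e$ is an integer between $1$ and $\delta E$. As $u^iz^e$ is a unit and $|R/P|-1$ divides $E/e$,
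\[
 u^jz^E=(u^iz^e)^{E/e}\equiv1\pmod\pi.
\]
The factors $1-u^lz^E$ lie in $R$ for $l<j$, and in $\pi^{-\delta^2E}R$ for $l>j$. By the choice of $N_j$ we get $H(u,z)\in\pi^\delta R$. Thus $uH(u,z)\in R$, and $H^*(u,z)=u^{-1}(1-H(u,z))\in R$.
\end{proof}

\section{Integral closedness and the Euclidean descent}\label{sec:normal}

Two elements of a domain are \emph{comparable} if one divides the other.

\begin{lemma}\label{lem:divisors}
Let $(R,P)$ be a local domain, and let $0\neq x\in P$ be comparable with every element of $R$. Then so is every divisor of $x$. If $P$ is not principal, then $x$ is a product of $k$ elements of $P$ for every $k\geq1$.
\end{lemma}

\begin{proof}
If $x=yy'$ and $z\in R$, compare $zy'$ with $yy'$ and cancel $y'$. Now suppose that $P$ is not principal and that $y\in P$ divides $x$. Any $z\in P\setminus yR$ divides $y$, and $y/z\in P$. So every factorization of $x$ into elements of $P$ can be refined.
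\end{proof}

An integrally closed local domain is the intersection of the valuation rings of its quotient field that dominate it \cite[Chapter~VI, \S1]{Bourbaki}. The valuation of such a ring $V$ is written $v$. The following lemma is the central step, and it will be applied both to $D$ and to $A$. Its proof runs the subtractive Euclidean algorithm on monomials in two elements.

\begin{lemma}[Descent lemma]\label{lem:descent}
Let $(R,P)$ be an integrally closed local domain, let $0\neq x\in P$, and let $c\in\Frac(R)\setminus R$. Suppose that:
\begin{enumerate}
\item[(i)] for every $y\in P$ there is $N$ with $y^Nc\in R$;
\item[(ii)] there is $k$ such that, for every valuation ring $V$ dominating $R$ with $c\notin V$, the set $\{v(y):y\in P,\ v(y)\leq v(x)\}$ has at most $k$ elements.
\end{enumerate}
Then $P$ is principal.
\end{lemma}

\begin{proof}
We first claim that $x^ac^b\in R^\times$ for some $a,b\geq1$. Suppose not. Starting from $(y_0,z_0)=(x,c)$, define
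\[
 (y_{i+1},z_{i+1})=
 \begin{cases}
 (y_iz_i,\ z_i)&\text{if }y_iz_i\in R,\\
 (y_i,\ y_iz_i)&\text{if }y_iz_i\notin R.
 \end{cases}
\]
Each product $y_iz_i$ has the form $x^ac^b$ with $a,b\geq1$, so it is not a unit of $R$. Hence $y_i\in P$ and $z_i\notin R$ for all $i$. By (i), $y_i^Nz_i\in R$ for large $N$. So the second case cannot persist forever, and the first case occurs infinitely often.

Choose $m$ such that the first case occurs for at least $k$ indices $i<m$. Choose $V$ dominating $R$ with $z_m\notin V$. For $i\leq m$ we have $z_m\in z_iR$, so $v(z_i)<0$. In particular $c\notin V$. Each occurrence of the first case before $m$ strictly lowers $v(y_i)$. This produces $k+1$ values not exceeding $v(x)$, contrary to (ii). The claim follows.

The claim has two consequences. First, $c\notin V$ for \emph{every} $V$ dominating $R$, so the bound in (ii) holds for all such $V$. Second, by (i), every element of $P$ has a power in $xR$.

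Let $y\in R\setminus xR$. By these consequences, (i) and (ii) hold with $y/x$ in place of $c$. The claim then gives $a',b'\geq1$ with $x^{a'}(y/x)^{b'}\in R^\times$. Thus $(x/y)^{b'}\in R$, and so $x/y\in R$. We have shown that $x$ is comparable with every element of $R$. If $P$ were not principal, Lemma~\ref{lem:divisors} would write $x$ as a product of $k+1$ elements of $P$. The partial products would violate (ii) for any dominating $V$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $(R,P)$ be critical and integrally closed, with $F(R^n)\subseteq R$. If $P$ is not principal, then
\[
 F(b+xY)\in R[Y_1,\ldots,Y_n]\qquad(b\in R^n,\ x\in P).
\]
\end{proposition}

\begin{proof}
Suppose that a coefficient $c$ of $F(b+xY)$ lies outside $R$. Then $x\neq0$. Since $c\in R\cC$, condition (i) of Lemma~\ref{lem:descent} follows from Lemma~\ref{lem:bounds}.

Let $V$ dominate $R$, and suppose that $z_0,\ldots,z_d\in P$ have distinct values, none exceeding $v(x)$. Put $L_i(Z)=\prod_{j\neq i}(Z-z_j)/(z_i-z_j)$. Since $v(z_i-z_j)=\min(v(z_i),v(z_j))$, we have $L_i(xZ)\in V[Z]$. Lagrange interpolation gives
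\[
 F(b+xY)=\sum_{i_1,\ldots,i_n}F(b_1+z_{i_1},\ldots,b_n+z_{i_n})
 \,L_{i_1}(xY_1)\cdots L_{i_n}(xY_n)\in V[Y],
\]
so $c\in V$. Thus (ii) holds with $k=d$, and $P$ is principal, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
We must show that $F(A^n)\subseteq A$. By localization we may assume that $(A,P)$ is local and critical. By Lemma~\ref{lem:generator} we may also assume that $P$ is not principal.

Let $a\in A^n$. Choose $t\in A$ whose residue generates the finite field $A/P$ as a ring, and choose $\varphi\in\Z[Z]^n$ with $a\equiv\varphi(t)\pmod P$. Expand
\begin{equation}\label{eq:u}
 F\bigl(\varphi(Z)+q(Z)Y\bigr)=\sum_\alpha u_\alpha(Z)Y^\alpha .
\end{equation}
Here $u_0=F\circ\varphi\in\Int(D)$, and $u_\alpha\in q(Z)\,\Z[Z]\cC$ for $\alpha\neq0$.

\smallskip
\emph{Step 1: the polynomials $\Psi_\alpha=u_\alpha H(u_\alpha,q)$ belong to $\Int(D)$.}
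Let $x\in D$, and let $\m$ be a maximal ideal of $D$. If $u_\alpha(x)\in D_\m$, then $\Psi_\alpha(x)\in D_\m$. Otherwise $\alpha\neq0$, the ring $D_\m$ is critical, and $q(x)\in\m D_\m$. Proposition~\ref{prop:dichotomy} then shows that $\m D_\m$ is principal, and Lemma~\ref{lem:comparison} gives $\Psi_\alpha(x)\in D_\m$ again. Hence $\Psi_\alpha(x)\in D$.

\smallskip
\emph{Step 2: $u_\alpha(A)\subseteq A$ for all $\alpha$.}
Suppose that $c=u_\beta(t_0)\notin A$ for some $\beta$ and some $t_0\in A$. Then $\beta\neq0$, so $x=q(t_0)$ is a nonzero element of $P$. We check the hypotheses of Lemma~\ref{lem:descent}. Condition (i) follows from Lemma~\ref{lem:bounds}.

Let $V$ dominate $A$ with $c\notin V$. Write $F(\varphi(t_0)+Y)=\sum_\alpha b_\alpha Y^\alpha$, and for $\gamma$ in the value group put
\[
 \mu(\gamma)=\min_\alpha\bigl(v(b_\alpha)+|\alpha|\gamma\bigr).
\]
This function is nondecreasing. For $y\neq0$, the least value of a coefficient of $F(\varphi(t_0)+yY)$ is $\mu(v(y))$. In particular $\mu(v(x))<0$.

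Let $y\in P$ have value $\gamma<v(x)$, and put $t'=t_0+y$. By \eqref{eq:q} we have $v(q(t'))=\gamma$, and $\varphi(t')-\varphi(t_0)\in yA^n$. So $F(\varphi(t')+q(t')Y)$ arises from $F(\varphi(t_0)+yY)$ by an affine substitution that is invertible over $V$. Such a substitution preserves the least value of a coefficient. Hence some $\alpha$ satisfies
\[
 v(u_\alpha(t'))=\mu(\gamma)<0.
\]
Step~1 and the WPC hypothesis give $\Psi_\alpha(t')\in A\subseteq V$. Therefore some factor $1-u_\alpha(t')^jq(t')^E$ in \eqref{eq:H} lies in the maximal ideal of $V$. This forces
\[
 j\mu(\gamma)+E\gamma=0\qquad\text{for some }1\leq j\leq\delta E.
\]
For each $j$ the left side is strictly increasing in $\gamma$, so there are at most $\delta E$ possibilities for $\gamma$. Thus (ii) holds with $k=\delta E+1$. It follows that $P$ is principal, a contradiction.

\smallskip
\emph{Step 3: $F(a)\in A$.}
Write $a=\varphi(t)+(y_1,\ldots,y_n)$ with $y_i\in P$, and let $V$ dominate $A$. Among $t,t+y_1,\ldots,t+y_n$ choose $t_0$ with $v(q(t_0))$ least. By \eqref{eq:q}, every $y_i$ lies in $q(t_0)V$, and hence so does $t_0-t$. Thus $a\in\varphi(t_0)+q(t_0)V^n$. By \eqref{eq:u} and Step~2, $F(a)\in V$. Intersecting over all $V$ gives $F(a)\in A$.
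\end{proof}

\section{Valuation overrings and \texorpdfstring{$v$}{v}-domains}\label{sec:v}

We use the following classical fact \cite[Sections~32 and~34]{Gilmer}. A $v$-domain $R$ has a family $\mathcal V$ of valuation overrings such that
\begin{equation}\label{eq:v}
 (I^{-1})^{-1}=\bigcap_{V\in\mathcal V}IV
\end{equation}
for every nonzero finitely generated fractional ideal $I$. In particular $R=\bigcap_{V\in\mathcal V}V$. These rings need not be localizations of $R$.

\begin{lemma}\label{lem:overrings}
One has $\Int(R)\subseteq\Int(V)$ for every $V\in\mathcal V$.
\end{lemma}

\begin{proof}
Let $f\in\Int(R)$ and $z\in V$, and put $I=R+Rz$. By Lemma~\ref{lem:localize} there is $k\geq1$ with $s^kf(z)\in R$ for all $s\in I^{-1}$. For $s_1,\ldots,s_k\in I^{-1}$, the $k$th power of $s_1\cdots s_kf(z)$ is $\prod_i s_i^kf(z)\in R$. As $R$ is integrally closed, $f(z)(I^{-1})^k\subseteq R$. Consequently
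\[
 f(z)\,(I^k)^{-1}(II^{-1})^k\subseteq R.
\]
Using $(II^{-1})^{-1}=R$ repeatedly, we obtain $f(z)(I^k)^{-1}\subseteq R$. By \eqref{eq:v}, $f(z)\in I^kV=V$.
\end{proof}

\begin{lemma}\label{lem:principal}
Let $(R,P)$ be critical, and let $c\in\cC\setminus R$. If $c^{-1}$ lies in $R$ and is comparable with every element of $R$, then $P$ is principal. In particular, a critical valuation ring has principal maximal ideal.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:divisors} writes $c^{-1}$ as a product of $\delta+1$ pairwise comparable elements of $P$. One of them, say $y$, divides the others, so $y^{\delta+1}$ divides $c^{-1}$. But $c^{-1}$ divides $y^\delta$ by Lemma~\ref{lem:bounds}, which is impossible.
\end{proof}

\begin{proposition}\label{prop:v}
If $D$ is a $v$-domain and $(R,P)$ is a local WPC extension of $D$, then $P$ is principal or $P\cC\subseteq R$.
\end{proposition}

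\begin{proof}
Suppose that $c\in\cC$ satisfies $cP\nsubseteq R$. Then $R$ is critical. Consider the three polynomials
\[
 H(cq,q),\qquad cq\,H(cq,q),\qquad H^*(cq,q).
\]
By Lemma~\ref{lem:overrings}, $D$ is an intersection of valuation rings that are WPC extensions of $D$. The three polynomials map each of these rings into itself. This is trivial for a ring containing $\cC$, and for the others it follows from \eqref{eq:q} and Lemmas~\ref{lem:principal} and~\ref{lem:comparison}. So all three lie in $\Int(D)\subseteq\Int(R)$.

Let $y\in P$, and put $z=q(y)$ and $u=cz$. If $H(u,z)$ is a unit of $R$, then $u\in R$. If not, then $uH^*(u,z)=1-H(u,z)$ is a unit, and $u^{-1}\in R$. Since $z\in yR^\times$, we conclude that
\[
 cy\in R\quad\text{or}\quad(cy)^{-1}\in R\qquad(y\in P).
\]
The second alternative occurs for some $y$, whence $c^{-1}\in R$. The display now shows that $c^{-1}$ is comparable with every element of $R$. Apply Lemma~\ref{lem:principal}.
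\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
If $D$ is a $v$-domain, Proposition~\ref{prop:v} and Lemma~\ref{lem:generator} give $F(A^n)\subseteq A_P$ for every maximal ideal $P$ of $A$. If $A$ is a $v$-domain, Lemma~\ref{lem:overrings} expresses it as an intersection of valuation rings $V$ that are WPC over $D$. Lemmas~\ref{lem:principal} and~\ref{lem:generator} give $F(V^n)\subseteq V$ for each of them.
\end{proof}

\section{The global transform and a superposition argument}\label{sec:noetherian}

For a $D$-submodule $M$ of $K$, write $\Int(D^n,M)$ for the set of polynomials over $K$ mapping $D^n$ into $M$. When $D$ is Noetherian, the values of a polynomial on $D$ span a finitely generated $D$-module. In particular $\Int(D_\m)=\Int(D)_\m$.

We need the nonarchimedean Stone--Weierstrass theorem \cite[Chapter~III]{CahenChabert}. On a compact subset of a local field $L$, every continuous $L$-valued function is a uniform limit of polynomials. Their coefficients may be taken in any dense subfield.

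In the next three statements, $(D,\m)$ is a Noetherian local domain, not a field, whose residue field is finite of size $\ell$. Its global transform is
\[
 B=\{z\in K:\m^jz\subseteq D\text{ for some }j\}.
\]
By Lemma~\ref{lem:bounds}, every integer-valued polynomial over $D$ has its coefficients in $B$. Let $T$ be the integral closure of $D$ in $B$, and let $J$ be the Jacobson radical of $T$. By Matijevic's theorem \cite{Matijevic}, every ring between $D$ and $B$ is Noetherian, and its quotient by any nonzero element of $D$ is a finite $D$-module. Thus $T$ is Noetherian and $T/\m T$ is finite. So $T$ is semilocal with finite residue fields.

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item For each maximal ideal $\n$ of $T$, either $T_\n$ is a discrete valuation ring or $B\subseteq T_\n$.
\item If $M\subseteq J$ is a finitely generated $D$-module, then $M^j\subseteq\m$ for all large $j$.
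\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\n$ is invertible, then $T_\n$ is a discrete valuation ring. Otherwise $(T:\n)=(\n:\n)$ is integral over $T$. It is contained in $B$, because $\m\subseteq\n$ is finitely generated. Hence $(T:\n)=T$, and so $(T_\n:\n^jT_\n)=T_\n$ for all $j$. As $\m T_\n$ contains a power of $\n T_\n$, this gives $B\subseteq T_\n$.

(2) The ring $T_0=D[M]$ is a finite $D$-submodule of $B$, so $\m^kT_0\subseteq\m$ for some $k$. By lying over, $M$ is contained in the Jacobson radical of $T_0$, which is $\sqrt{\m T_0}$.
\end{proof}

\begin{lemma}\label{lem:residue}
One has $\Int(D^n)=\Int_\otimes(D^n)+\Int(D^n,\m)$.
\end{lemma}

\begin{proof}
Given $F\in\Int(D^n)$, we find an ideal $\mathfrak s$ of finite index in $D$ with two properties. The residue $F(x)\bmod\m$ depends only on $x\bmod\mathfrak s$, and the indicator function $\chi$ of $\mathfrak s$ agrees modulo $\m$ with some $e\in\Int(D)$. This suffices, since then
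\[
 F-\sum_bF(b)\prod_ie(Z_i-b_i)\in\Int(D^n,\m),
\]
where $b$ runs over representatives of $(D/\mathfrak s)^n$.

If $B\subseteq T_\n$ for some $\n$, take $\mathfrak s=\m$ and $e=1-Z^{\ell-1}$. Otherwise every $T_\n$ is a discrete valuation ring. Choose $k\geq1$ with $\n^k\cC\subseteq\n T_\n$ for all $\n$, and put $\mathfrak s=\sum_\n(D\cap\n^kT_\n)$. The first property holds because $D\cap\n T_\n=\m$.

The function $\chi$ is constant on the cosets of each $D\cap\n^kT_\n$. By Stone--Weierstrass it agrees modulo $\n T_\n$ with a polynomial over $K$. Weak approximation, applied to the coefficients, gives one $f\in K[Z]$ that works for all $\n$. The values of $f-\chi$ on $D$ then span a finitely generated submodule of $J$. Put $e=1-(1-f^j)^j$. For $x\in D$ and $\nu=f(x)-\chi(x)$, we have $e(x)-\chi(x)\in\nu^j\Z[\nu]$. By Lemma~\ref{lem:T}(2), this lies in $\m$ for all $x$ once $j$ is large.
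\end{proof}

The next proof encodes a tuple by a sum of functions of one variable, an idea borrowed from Kolmogorov's superposition theorem \cite{Kolmogorov}.

\begin{proposition}\label{prop:superposition}
Let $A\supseteq D$ be a domain such that $f(A)\subseteq A$ for all $f\in\Int(D,J)$. Then $F(A^n)\subseteq A$ for all $F\in\Int(D^n,\m)$.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the ring of all $G\in K[Z_1,\ldots,Z_n]$ with $G(A^n)\subseteq A$. Let $\mathcal N$ be the ideal of $\mathcal O$ generated by the polynomials $f(G)$ with $f\in\Int(D,J)$ and $G\in\mathcal O$. Since $\Int(D,J)$ is a $T$-module, so is $\mathcal N$. It is therefore enough to prove $F\in\mathcal N_\n$ for each maximal ideal $\n$ of $T$.

Suppose first that $B\subseteq T_\n$. Divide $F$ over $T_\n$ by the polynomials $Z_i^\ell-Z_i\in\mathcal N$. The remainder has degree less than $\ell$ in each variable, and its reduction modulo $\n$ vanishes on $(D/\m)^n$. Its coefficients thus lie in $\n T_\n=JT_\n$. As $J\subseteq\mathcal N$, we get $F\in\mathcal N_\n$.

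Now let $V=T_\n$ be a discrete valuation ring with uniformizer $\pi$. Finite generation of the modules of values gives
\begin{equation}\label{eq:localJ}
 \Int(D,J)_\n=\Int(D,\pi V).
\end{equation}
The members of $\Int(D,V)$ of degree at most a given bound form a finitely generated $V$-module, by interpolation, and hence a free one. Expanding in a basis, one variable at a time, shows that $\Int(D^n,V)$ is spanned by products $\prod_if_i(Z_i)$ with $f_i\in\Int(D,V)$. By \eqref{eq:localJ},
\begin{equation}\label{eq:open}
 \Int(D^n,\pi^nV)\subseteq\mathcal N_\n.
\end{equation}

Choose $k$ such that $F(x)\bmod\pi^nV$ depends only on $x\bmod\pi^kV$ for $x\in D^n$. Number the classes of $D$ modulo $\pi^kV$ from $1$ to $r$, and let $\kappa(x)$ be the number of the class of $x$. By Stone--Weierstrass there are $g_i\in\Int(D,\pi V)$ with
\[
 g_i(x)\equiv\pi^{(i-1)r+\kappa(x)}\pmod{\pi^{nr+1}V}\qquad(x\in D,\ 1\leq i\leq n).
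\]
We may take $g_i\in\Int(D,J)$. Indeed, \eqref{eq:localJ} gives $s\in T\setminus\n$ with $sg_i\in\Int(D,J)$, and some multiple of $s$ in $T$ is congruent to $1$ modulo $\pi^{nr+1}V$.

Then $G=\sum_ig_i(Z_i)$ belongs to $\mathcal O$. Different subsets of $\{\pi,\ldots,\pi^{nr}\}$ have different sums modulo $\pi^{nr+1}V$. So $G(x)\bmod\pi^{nr+1}V$ determines every $\kappa(x_i)$, and hence $F(x)\bmod\pi^nV$. Stone--Weierstrass now gives $f\in K[Z]$ with $f(V)\subseteq\pi V$ and
\[
 F-f(G)\in\Int(D^n,\pi^nV).
\]
By \eqref{eq:localJ} and \eqref{eq:open}, $F\in\mathcal N_\n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(3)}]
Localize both rings at a maximal ideal of $D$. The hypotheses are preserved, so we may assume that $(D,\m)$ is local and critical. If $D$ is seminormal, Lemma~\ref{lem:T}(2) gives $J=\m$, and so $\Int(D,J)\subseteq\Int(A)$. If $A$ is seminormal and $f\in\Int(D,J)$, the same lemma gives $f^j\in\Int(D)\subseteq\Int(A)$ for all large $j$, and so $f\in\Int(A)$. In both cases Proposition~\ref{prop:superposition} yields $\Int(D^n,\m)\subseteq\Int(A^n)$. The WPC hypothesis gives $\Int_\otimes(D^n)\subseteq\Int(A^n)$, and Lemma~\ref{lem:residue} finishes the proof.
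\end{proof}

\begin{corollary}\label{cor:free}
Let $D$ be a $v$-domain or a seminormal Noetherian domain. Every member of $\Int(D^n)$ is obtained from $D[Z_1,\ldots,Z_n]$ by finitely many ring operations and substitutions $G\mapsto f(G)$ with $f\in\Int(D)$.
\end{corollary}

\begin{proof}
The polynomials so obtained form a WPC extension of $D$, namely Elliott's ring $\Int_w(D^n)$. It is APC by Theorem~\ref{thm:main}. Evaluate any $F\in\Int(D^n)$ at its point $(Z_1,\ldots,Z_n)$.
\end{proof}

\section{Polynomial density}\label{sec:density}

In this section $D$ is infinite. The first construction is modelled on Elliott's extension $\Z[T]\subseteq\Z[T/2]$ \cite[Example~7.3]{Elliott2007}.

\begin{lemma}\label{lem:rees}
Let $\m$ be a maximal ideal of $D$ of finite index $\ell$. Suppose that an overring $C$ with $\m C\neq C$ contains the coefficients of all members of all the rings $\Int(D^n)$. Then $D$ has an APC extension that is not PC.
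\end{lemma}

\begin{proof}
The domain $A=\bigoplus_{j\geq0}\m^jC[U]\,W^j\subseteq K[U,W]$ contains $C$, so it is APC. The polynomial $W(Z^\ell-Z)$ maps $D$ into $A$. Its value at $U$ is not in $A$, because $1\notin\m C$.
\end{proof}

Let $(D,\m)$ be a one-dimensional Noetherian local domain with finite residue field and completion $R$. For a minimal prime $\p$ of $R$, the ring $O=R/\p$ is a compact open subring of the local field $L=\Frac(O)$, and $K$ is dense in $L$. Also $R\otimes_DK=R[1/\pi]$ for any $0\neq\pi\in\m$, and in this ring $R\cap K=D$. By continuity, $\Int(D^n)$ maps $R^n$ into $R$.

\begin{proposition}\label{prop:branches}
If this completion $R$ is not a domain, then $D$ has an APC extension that is not PC.
\end{proposition}

\begin{proof}
Fix $\p$, and let $O'$ be the valuation ring of $L$. Choose $0\neq\pi\in\m$. If $R$ has a second minimal prime $\p'$, choose $\pi$ inside the open ideal $\p+\p'$. By Stone--Weierstrass, some $\psi\in K[Z]$ agrees on $O$, modulo $\pi O$, with the indicator function of $\pi O$. Then $f=Z\psi/\pi$ satisfies
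\[
 f(O)\subseteq O,\qquad f(0)=0,\qquad f(\pi)\in O^\times,\qquad f'(0)\notin O'.
\]
Both rings $A$ below contain $K\cap O$, so that $f(D)\subseteq A$.

Suppose that $\p'$ exists, and let $\mathfrak a=(\p+\p')/\p$. On $R^n$, each $F\in\Int(D^n)$ preserves congruence modulo $\p'$, since $\p'R[1/\pi]\cap R=\p'$. On $O^n$ it therefore preserves congruence modulo $\mathfrak a$. Hence
\[
 A=\{g\in K[U]:g(0)\in O,\ g(1)-g(0)\in\mathfrak a\}
\]
is APC. It contains $\pi U$ but not $f(\pi U)$.

Otherwise $\p$ is nonzero and nilpotent. Here we use a bound on derivatives, in the spirit of \cite{TranNguyen}. Choose $k\geq1$ with $\p^k\neq0=\p^{k+1}$, and put $M=R\cap\p^kR[1/\pi]$. This is a nonzero finitely generated $O$-submodule of an $L$-vector space. Every $\varepsilon\in M$ has square zero. So for $F\in\Int(D^n)$ and $x\in R^n$,
\[
 \varepsilon\,\partial_iF(x)=F(x_1,\ldots,x_i+\varepsilon,\ldots,x_n)-F(x)\in M.
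\]
The image of $\partial_iF(x)$ in $L$ is thus integral over $O$, and lies in $O'$. By the chain rule,
\[
 A=\{g\in K[U]:g(0)\in O,\ g'(0)\in O'\}
\]
is APC. It contains $U$ but not $f(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PC}]
Clearly (a) implies (b).

Assume (b), and let $\m$ have finite residue field. Suppose that $D$ is Noetherian. An APC extension of $D_\m$ that is not PC has the same two properties over $D$, so we may assume that $D$ is local. If $\dim D\geq2$, then $\dim T\geq2$. Lemma~\ref{lem:T}(1) then gives $B\subseteq T_\n$ for some $\n$, and Lemma~\ref{lem:rees} with $C=T_\n$ contradicts (b). So $\dim D=1$, and the completion is a domain by Proposition~\ref{prop:branches}.

Suppose instead that $D$ is a $v$-domain, and put $P=\m D_\m$. If $P$ is not principal, Proposition~\ref{prop:v} places all coefficients of integer-valued polynomials in $(D_\m:P)=(P:P)$. Lemma~\ref{lem:rees} with $C=(P:P)$ contradicts (b), so $P$ is principal. Next, the ring $A=\Int(D)_\m\subseteq K[U]$ is a localization of an APC extension, and hence is PC by (b). Every $f\in\Int(D_\m)$ maps $D$ into $A$, so $f(U)\in A$. Thus $\Int(D_\m)=\Int(D)_\m$, which proves (c).

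Assume (c). Let $A$ be WPC, let $f\in\Frac(A)[Z]$ map $D$ into $A$, and let $a\in A$. It suffices to prove $f(a)\in A_\m$ for every maximal ideal $\m$ of $D$. If $D/\m$ is infinite, interpolation at points with distinct residues gives $f\in A_\m[Z]$.

Let $|D/\m|=\ell<\infty$. Choose $0\neq\pi\in\m$ such that $\pi D_\m$ contains a power of $\m$. Interpolation at powers of $\pi$ gives $\pi^kf\in A_\m[Z]$ for some $k$. We claim that
\begin{equation}\label{eq:fermat}
 Z^\ell-Z\in\m\Int(D_\m).
\end{equation}
This is clear if $\m D_\m$ is principal. In the Noetherian case, Stone--Weierstrass on the completion gives $e\in\Int(D_\m)$ that agrees modulo $\pi D_\m$ with the indicator function of $\pi D_\m$. Summing over representatives $b\in D$ of $D_\m/\pi D_\m$, we get
\[
 Z^\ell-Z-\sum_b(b^\ell-b)\,e(Z-b)\in\pi\Int(D_\m),
\]
which proves \eqref{eq:fermat}.

Let $S$ be a localization of $A_\m$ at a maximal ideal. If $\pi$ is a unit of $S$, then $f(a)\in S$. Otherwise $S/\m S$ is a local ring containing $D/\m$. Since $\Int(D_\m)=\Int(D)_\m\subseteq\Int(S)$, it satisfies $z^\ell=z$ by \eqref{eq:fermat}, and so it equals $D/\m$. Hence $S=D+\m^jS$ for all $j$, and there is $x\in D$ with $a-x\in\pi^kS$. Then $f(a)-f(x)\in S$ and $f(x)\in A$. Thus $f(a)$ lies in every such $S$, and (a) follows.
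\end{proof}

\section{Two separating examples}\label{sec:examples}

The example of \cite{TranNguyen} shows that the hypothesis on $A$ in Theorem~\ref{thm:main}(1) is needed. The next example, built from the same pullback ring, does this for the hypothesis on $D$.

\begin{proposition}\label{prop:target}
There is a WPC extension $D\subseteq A$, with $A$ integrally closed, that is not APC.
\end{proposition}

\begin{proof}
Let $V=\F_2(s)[t]_{(t)}$, $L=\Frac(V)$ and $A_0=\F_2+tV$. Choose a sequence $a_1,a_2,\ldots$ in the countable set $tV$ that takes every value infinitely often. The rings $R_j=\F_2+\F_2a_j+t^2V$ lie in $A_0$, and each element of $A_0$ belongs to infinitely many of them. Put
\[
 D=\{g\in L[U]:g(t^j)\in R_j\text{ for all }j\geq1\},\qquad
 A=\{g\in L[U]:g(0)\in A_0\}.
\]
Since $A_0$ is $t$-adically closed, $D\subseteq A$. Since $A_0$ and $L[U]$ are integrally closed, so is $A$.

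Let $f\in\Int(D)$. Interpolation at constants from $t^2V$ shows that $f=f(U,Z)\in L[U,Z]$. For $a\in R_j$, the polynomial
\[
 g=a\,\Bigl(\frac U{t^j}\Bigr)^2\prod_{1\leq i<j}\frac{U-t^i}{t^j-t^i}
\]
vanishes at $t^i$ for $i<j$, equals $a$ at $t^j$, and takes values in $t^2V$ at $t^i$ for $i>j$. So $g\in D$, and evaluating $f(U,g)\in D$ at $t^j$ gives $f(t^j,a)\in A_0$. Letting $j$ tend to infinity, we obtain $f(0,a)\in A_0$ for every $a\in A_0$. Hence $f(A)\subseteq A$, and the extension is WPC.

Put $X=Z_1^2+Z_1$, $Y=Z_2^2+Z_2$ and $F=t^{-10}\bigl(XY(X+Y)\bigr)^3$. On $R_j^2$, the values of $X$ and $Y$ lie in $\F_2a_j+t^2V$, so one of $X$, $Y$, $X+Y$ takes a value in $t^2V$. Thus $F(R_j^2)\subseteq t^2V$, and $F\in\Int(D^2)$. But $F(t,st)$ has valuation $-1$, although $t,st\in A$.
\end{proof}

The second example shows that Corollary~\ref{cor:free} cannot be proved by tensor products.

\begin{proposition}\label{prop:prufer}
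There is a Pr\"ufer domain $D$ with $\Int_\otimes(D^2)\neq\Int(D^2)$.
\end{proposition}

\begin{proof}
Let $a_1$ and $a_2$ be complex roots of $Z^2+Z+1$ and $Z^3+Z+1$. The rings $V_i=\Z_{(2)}[a_i]$ are discrete valuation rings with uniformizer $2$ and residue fields $\F_4$ and $\F_8$. Put
\[
 D=\{g\in\Q[U]:g(V_1)\subseteq V_1,\ g(V_2)\subseteq V_2\}.
\]
Loper and Werner \cite{LoperWerner} proved that the rational polynomials mapping all algebraic integers of degree at most $3$ to algebraic integers form a Pr\"ufer domain. As $\Z[a_i]$ is dense in $V_i$, the ring $D$ is an overring of that domain, and so is Pr\"ufer.

Let $f\in\Int(D)$. Interpolation at integers gives $f\in\Q[U,Z]$. The image of $D$ under $U\mapsto2^ja_i$ is a Pr\"ufer subring of $V_i$ with the same quotient field. So $V_i$ is its localization at a maximal ideal, and the image is dense in $V_i$. Therefore $f(2^ja_i,a_i)\in V_i$, and in the limit $f(0,a_i)\in V_i$. It follows that evaluation at $(U,Z_1,Z_2)=(0,a_1,a_2)$ maps $\Int_\otimes(D^2)$ into $\Z_{(2)}[a_1,a_2]$.

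The polynomial $F=(Z_1^8-Z_1)(Z_2^4-Z_2)/2$ maps $V_i^2$ into $V_i$ for both $i$, so $F\in\Int(D^2)$. The elements $a_1^8-a_1$ and $a_2^4-a_2$ are units of $V_1$ and $V_2$, respectively. Since $\Z_{(2)}[a_1,a_2]$ does not contain $1/2$, it does not contain $F(a_1,a_2)$.
\end{proof}

\begin{remark}[Scope of the results]
Proposition~\ref{prop:target} and the example of \cite{TranNguyen} also limit the other two parts of Theorem~\ref{thm:main}. In part (2), ``$v$-domain'' cannot be weakened to ``integrally closed'' for either ring. In part (3), the Noetherian hypothesis cannot be removed, whichever ring is assumed seminormal. We do not decide whether WPC implies APC whenever both $D$ and $A$ are seminormal.
\end{remark}

\end{document}
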